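\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\kcx}{\prec_{k\text{-cx}}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Convex Orders and Free Convolution via Rank-One Perturbations]
{Higher-Order Convex Orders and Free Convolution via Rank-One Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Soong's theorem that the $k$-convex order,
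$k\ge2$, is stable under free additive convolution. The proof
exchanges the entries of a random diagonal matrix one at a time. It
needs only finite $(k-1)$st absolute moments, and so removes the
finite variance hypothesis in the case $k=2$.
\end{abstract}

\maketitle

\section{Introduction}

For $p\ge1$, write $\Pp_p(\R)$ for the class of Borel probability
measures $\mu$ on $\R$ with $\int|x|^p\dd\mu(x)<\infty$. The symbol
$\boxplus$ stands for Voiculescu's free additive convolution
\cite{Voi86}, extended to measures of unbounded support in
\cite{BV93}.

The $k$-convex order $\kcx$ of Denuit, Lef\`evre, and Shaked
\cite{DLS98} compares two measures by testing them against functions
whose divided differences of order $k$ are nonnegative; see
Subsection~\ref{subs:order}. It is stable under classical convolution
\cite[Proposition~3.11]{DLS98}. Stability under $\boxplus$ is due to
Bercovici and Voiculescu for $k=1$ \cite[Proposition~4.16]{BV93}, and
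to Soong for $k\ge2$ \cite[Theorem~1.1]{Soo26a}. This note gives a
simpler proof of Soong's theorem, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Suppose that $k\ge2$ and $\mu_1,\mu_2,\nu\in\Pp_{k-1}(\R)$. Then
\[
    \mu_1\kcx\mu_2
    \quad\Longrightarrow\quad
    \mu_1\boxplus\nu\kcx\mu_2\boxplus\nu .
\]
\end{theorem}

In \cite{Soo26a} the hypothesis on $\nu$ is
$\nu\in\Pp_{\max\{2,k-1\}}(\R)$. The two statements therefore agree
for $k\ge3$, while for $k=2$ we allow $\nu$ to have infinite variance.
As Soong observed, the case $k=4$ settles a question of Hein\"avaara
\cite[Question~5.8]{Hei26} about a relation $\prec_4$, whose
definition is also given in Subsection~\ref{subs:order}.

\begin{corollary}[{\cite[Corollary~1.2]{Soo26a}}]\label{cor:four}
For $\mu_1,\mu_2,\nu\in\Pp_3(\R)$, the relation $\mu_1\prec_4\mu_2$
implies $\mu_1\boxplus\nu\prec_4\mu_2\boxplus\nu$.
\end{corollary}

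Soong's proof is complex-analytic. It differentiates the free
convolution along the segment from $\mu_1$ to $\mu_2$, builds positive
kernels from the subordination functions, proves their measurability
and a localization bound, and concludes with a uniqueness theorem for
higher-order Cauchy transforms. The method is carried over to free
multiplicative convolution in \cite{Soo26b}.

Our argument rests on one observation: if $f$ is $k$-convex, then
$\Tr f(M)$ is $k$-convex in each diagonal entry of the Hermitian
matrix $M$. We model $\mu_1\boxplus\nu$ by $D+B$, where $D$ is
diagonal with \emph{independent} entries of law $\mu_1$, and $B$ is an
independent, randomly rotated matrix. Changing the law of one entry of
$D$ from $\mu_1$ to $\mu_2$ can only increase $\E\Tr f(D+B)$, by the
very definition of the order. We change all the entries in turn and
let the dimension grow. No analytic transforms or free cumulants are
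needed. From free probability we use only Voiculescu's limit theorem
for bounded matrices and the weak continuity of $\boxplus$.

The ingredients have precedents. For smooth $f$, the observation above
is the rank-one case of a theorem of Hein\"avaara
\cite[Corollary~1.2]{Hei25}. That theorem is deep, since it implies
the Bessis--Moussa--Villani conjecture, and we do not use it. In rank
one, the standard formula for the derivatives of a trace function in
terms of divided differences has nonnegative weights, and we derive it
directly in \eqref{eq:derivative}. For related positivity questions in
rank one, see \cite[Section~5]{CCGP24}. Formula \eqref{eq:derivative}
is also a matrix counterpart of Soong's kernel, which is likewise made
from $k$ independent samples of one measure. Exchanging variables one
by one is Lindeberg's device \cite{Lin22}. What is new here is the use
of these facts in a matrix model with independent eigenvalues.

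Section~\ref{sec:prelim} states the standard results that we quote.
Section~\ref{sec:rankone} proves the comparison in fixed dimension,
and Section~\ref{sec:mean} treats the large-dimension limit.
Section~\ref{sec:proof} puts the two together.

\section{Preliminaries}\label{sec:prelim}

We fix an integer $k\ge2$ from now on. Let $\Cc_p$ be the space of
continuous functions $f:\R\to\R$ for which $|f(x)|/(1+|x|^p)$ is
bounded.

\subsection{Divided differences and convex orders}\label{subs:order}

We write $h[x_0,\ldots,x_j]$ for the divided difference of order $j$
of a function $h$. When $h$ is a polynomial, the nodes may repeat, and
the mean value theorem for divided differences gives
\begin{equation}\label{eq:mvt}
    h[x_0,\ldots,x_j]=\frac{h^{(j)}(\xi)}{j!}
    \quad\text{for some }\xi\in[\min_i x_i,\max_i x_i].
\end{equation}
For the monomial $h(x)=x^m$ one has
\begin{equation}\label{eq:monomial}
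    h[x_1,\ldots,x_k]
    =\sum_{a_1+\cdots+a_k=m-k+1}x_1^{a_1}\cdots x_k^{a_k},
\end{equation}
where the $a_i$ are nonnegative integers and an empty sum is zero.
Both facts can be found in \cite{dB05}.

A function $f:\R\to\R$ is \emph{$k$-convex} when
$f[x_0,\ldots,x_k]\ge0$ for all $x_0<\cdots<x_k$. (The determinant
used in \cite{DLS98,Soo26a} is this divided difference multiplied by a
positive Vandermonde determinant.) The relation $\mu_1\kcx\mu_2$ means
that $\int f\dd\mu_1\le\int f\dd\mu_2$ whenever $f$ is $k$-convex and
the two integrals exist. The basic examples of $k$-convex functions
are
\begin{equation}\label{eq:tests}
    \pm x^j\quad(1\le j\le k-1)
    \qquad\text{and}\qquad
    (x-t)_+^{k-1}\quad(t\in\R),
\end{equation}
where $x_+=\max\{x,0\}$. They belong to $\Cc_{k-1}$, and they
determine the order.

\begin{proposition}[{\cite[Theorem~3.2]{DLS98}}]\label{prop:tests}
Two measures $\mu_1,\mu_2\in\Pp_{k-1}(\R)$ satisfy $\mu_1\kcx\mu_2$
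exactly when $\int f\dd\mu_1\le\int f\dd\mu_2$ for each function $f$
in \eqref{eq:tests}.
\end{proposition}

Hein\"avaara's relation $\mu_1\prec_4\mu_2$ on $\Pp_3(\R)$ requires
the same inequality for all $f\in C^4(\R)$ whose fourth derivative is
nonnegative and compactly supported.

We also use a classical property of Bernstein polynomials
\cite[Chapter~1]{Lor53}: on a compact interval $I$, a continuous
$k$-convex function $f$ is a uniform limit of polynomials $f_N$ with
$f_N^{(k)}\ge0$ on $I$. Indeed, after rescaling $I$ to $[0,1]$, the
Bernstein polynomials of $f$ converge uniformly to $f$, and for
$N\ge k$ they satisfy
\[
    f_N^{(k)}(x)
    =\frac{k!\,N!}{N^k(N-k)!}\sum_{j=0}^{N-k}
    f\Bigl[\tfrac jN,\ldots,\tfrac{j+k}N\Bigr]
    \binom{N-k}{j}x^j(1-x)^{N-k-j}.
\]

\subsection{Random matrices and free convolution}\label{subs:matrices}

For a Hermitian matrix $M$ with eigenvalues
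$\lambda_1,\ldots,\lambda_n$, put $L(M)=\frac1n\sum_j\delta_{\lambda_j}$,
so that $\int f\dd L(M)=\frac1n\Tr f(M)$. Let $d_K$ be the uniform
distance between distribution functions, and let $d_L$ be the L\'evy
distance. Then $d_L\le d_K$, and $d_L$ metrizes weak convergence, which
we denote by $\Rightarrow$. We quote three facts.

\begin{enumerate}
\item[(A)] \emph{Voiculescu's theorem} (\cite{Voi91}; see also
\cite[Lecture~23]{NS06}). Let $A_n,B_n$ be deterministic real diagonal
$n\times n$ matrices with uniformly bounded norms, such that
$L(A_n)\Rightarrow\mu$ and $L(B_n)\Rightarrow\nu$. If $U_n$ is a Haar
unitary matrix, then
$\E L(A_n+U_nB_nU_n^*)\Rightarrow\mu\boxplus\nu$.

\item[(B)] \emph{Continuity} \cite[Proposition~4.13]{BV93}. For all
probability measures $\mu,\mu',\nu,\nu'$ on $\R$,
\[
    d_L(\mu\boxplus\nu,\mu'\boxplus\nu')
    \le d_L(\mu,\mu')+d_L(\nu,\nu').
\]

\item[(C)] \emph{The rank inequality} \cite[Theorem~A.43]{BS10}, a
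form of eigenvalue interlacing. For Hermitian $n\times n$ matrices
$M$ and $M'$,
\[
    d_K(L(M),L(M'))\le\tfrac1n\rank(M-M').
\]
\end{enumerate}

\section{Rank-one perturbations}\label{sec:rankone}

\begin{lemma}\label{lem:rankone}
Let $H$ be a Hermitian $n\times n$ matrix, and let $P=vv^*$ for a unit
vector $v\in\C^n$. If $f$ is continuous and $k$-convex, then
$g(t):=\Tr f(H+tP)$ is $k$-convex.
\end{lemma}

\begin{proof}[\sc Proof.]
We begin with an identity valid for every real polynomial $f$. Fix
$t$ and put $M=H+tP$. Let $\rho$ be the spectral measure of $M$ at
$v$, that is, the probability measure on the spectrum of $M$ with
moments $\int x^a\dd\rho(x)=v^*M^av$. Then
\begin{equation}\label{eq:derivative}
    \frac{g^{(k)}(t)}{(k-1)!}
    =\int_{\R^k}f'[x_1,\ldots,x_k]\dd\rho(x_1)\cdots\dd\rho(x_k).
\end{equation}
To see this, we may assume by linearity that $f'(x)=x^m$. Cyclicity of
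the trace gives
\[
    g'(t+s)=\Tr\bigl((M+sP)^mP\bigr)=v^*(M+sP)^mv.
\]
The left side of \eqref{eq:derivative} is the coefficient of $s^{k-1}$
in this polynomial. Expanding the power and using $P=vv^*$, we find
that this coefficient is
\[
    \sum v^*M^{a_1}PM^{a_2}P\cdots PM^{a_k}v
    =\sum\prod_{i=1}^k v^*M^{a_i}v,
\]
with both sums over $a_1+\cdots+a_k=m-k+1$. By \eqref{eq:monomial},
this is the right side of \eqref{eq:derivative}.

Now let $f$ be continuous and $k$-convex, and fix $t_0<\cdots<t_k$.
Choose a compact interval $I$ containing the spectrum of $H+tP$ for
all $t\in[t_0,t_k]$. Take polynomials $f_N\to f$ uniformly on $I$ with
$f_N^{(k)}\ge0$ on $I$, and put $g_N(t)=\Tr f_N(H+tP)$. By
\eqref{eq:mvt}, $f_N'[x_1,\ldots,x_k]\ge0$ on $I^k$. Thus
\eqref{eq:derivative} gives $g_N^{(k)}\ge0$ on $[t_0,t_k]$, and
$g_N[t_0,\ldots,t_k]\ge0$ by \eqref{eq:mvt} again. Since
$g_N(t_i)\to g(t_i)$ for each $i$, we get $g[t_0,\ldots,t_k]\ge0$.
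\end{proof}

The lemma yields a version of Theorem~\ref{thm:main} in each fixed
dimension.

\begin{proposition}\label{prop:finite}
Let $\mu_1,\mu_2\in\Pp_{k-1}(\R)$ satisfy $\mu_1\kcx\mu_2$. For
$i=1,2$, let $D_i$ be an $n\times n$ diagonal matrix whose diagonal
entries are independent with law $\mu_i$. Then
\[
    \E\Tr f(D_1+B)\le\E\Tr f(D_2+B)
\]
for every deterministic Hermitian $n\times n$ matrix $B$ and every
$k$-convex $f\in\Cc_{k-1}$.
\end{proposition}

\begin{proof}[\sc Proof.]
The function $\Phi(x)=\Tr f(\diag(x_1,\ldots,x_n)+B)$ is continuous on
$\R^n$, and $|\Phi(x)|$ is at most a constant times
$1+\sum_j|x_j|^{k-1}$. Hence the integrals
\[
    J_j=\int_{\R^n}\Phi\dd\bigl(\mu_2^{\otimes j}\otimes
    \mu_1^{\otimes(n-j)}\bigr),\qquad 0\le j\le n,
\]
converge absolutely. By Lemma~\ref{lem:rankone}, with $v$ the $j$th
coordinate vector, $\Phi$ is $k$-convex in $x_j$ when the other
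variables are fixed. Integrating first in $x_j$ and using
$\mu_1\kcx\mu_2$, we obtain $J_{j-1}\le J_j$. Therefore $J_0\le J_n$,
which is the assertion.
\end{proof}

\section{Mean spectral measures}\label{sec:mean}

Given probability measures $\mu$ and $\nu$ on $\R$, take random
variables $X_1,X_2,\ldots$ of law $\mu$, random variables
$Y_1,Y_2,\ldots$ of law $\nu$, and $n\times n$ Haar unitary matrices
$U_n$, all independent. Set
\[
    S_n=\diag(X_1,\ldots,X_n)+U_n\diag(Y_1,\ldots,Y_n)U_n^*,
    \qquad
    \sigma_n(\mu,\nu)=\E L(S_n).
\]
Weak convergence for such models under a first moment condition is due
to Pastur and Vasilchuk \cite[Theorem~2.1]{PV00}. We also need
unbounded test functions. One truncation, of the kind standard in
\cite{BS10}, gives both the weak convergence and the required control
of the tails.

\begin{lemma}\label{lem:limit}
Let $p\ge1$ and $\mu,\nu\in\Pp_p(\R)$. Then $\sigma_n=\sigma_n(\mu,\nu)$
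and $\mu\boxplus\nu$ belong to $\Pp_p(\R)$, and
\[
    \int_\R f\dd\sigma_n\longrightarrow\int_\R f\dd(\mu\boxplus\nu)
    \quad\text{for all }f\in\Cc_p.
\]
\end{lemma}

\begin{proof}[\sc Proof.]
For $R>0$, replace by $0$ each $X_j$ and each $Y_j$ of modulus greater
than $R$. Denote the resulting laws, matrices and mean spectral
measures by $\mu^R$, $\nu^R$, $S_n^R$ and $\sigma_n^R$. The rank of
$S_n-S_n^R$ is at most the number of replaced variables with index
$j\le n$. Taking expectations in (C), we get
\begin{equation}\label{eq:truncation}
    d_K(\sigma_n,\sigma_n^R)
    \le\varepsilon(R):=\mu(|x|>R)+\nu(|x|>R).
\end{equation}

By the strong law of large numbers, the two truncated diagonal
matrices almost surely satisfy the hypotheses of (A), with limits
$\mu^R$ and $\nu^R$. Applying (A) conditionally on them, and then
bounded convergence, gives $\sigma_n^R\Rightarrow\mu^R\boxplus\nu^R$.
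By \eqref{eq:truncation} and (B),
\[
    \limsup_{n\to\infty}d_L(\sigma_n,\mu\boxplus\nu)
    \le\varepsilon(R)+d_L(\mu^R\boxplus\nu^R,\mu\boxplus\nu)
    \le2\varepsilon(R).
\]
Letting $R\to\infty$ shows that $\sigma_n\Rightarrow\mu\boxplus\nu$.

Since $\|S_n^R\|\le2R$, inequality \eqref{eq:truncation} also gives
$\sigma_n(|x|>2R)\le2\varepsilon(R)$ for all $n$ and $R$. Hence, for
$T\ge0$,
\[
    \int_\R(|x|^p-T^p)_+\dd\sigma_n(x)
    =\int_T^\infty pr^{p-1}\sigma_n(|x|>r)\dd r
    \le2\int_T^\infty pr^{p-1}\varepsilon(r/2)\dd r.
\]
The last integral does not depend on $n$. It is finite for $T=0$
because $\mu,\nu\in\Pp_p(\R)$, so it tends to $0$ as $T\to\infty$.
Thus $|x|^p$, and with it every $f\in\Cc_p$, is uniformly integrable
with respect to the measures $\sigma_n$. Together with
$\sigma_n\Rightarrow\mu\boxplus\nu$, this proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

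Assume $\mu_1\kcx\mu_2$, and let $f$ be one of the functions in
\eqref{eq:tests}. Apply Proposition~\ref{prop:finite} to each value of
$B=U_n\diag(Y_1,\ldots,Y_n)U_n^*$, divide by $n$, and average over
$B$. This gives
\[
    \int_\R f\dd\sigma_n(\mu_1,\nu)
    \le\int_\R f\dd\sigma_n(\mu_2,\nu),
\]
both integrals converging absolutely by Lemma~\ref{lem:limit} with
$p=k-1$. The same lemma shows that $\mu_1\boxplus\nu$ and
$\mu_2\boxplus\nu$ lie in $\Pp_{k-1}(\R)$ and, on letting
$n\to\infty$, that
\[
    \int_\R f\dd(\mu_1\boxplus\nu)\le\int_\R f\dd(\mu_2\boxplus\nu).
\]
By Proposition~\ref{prop:tests},
$\mu_1\boxplus\nu\kcx\mu_2\boxplus\nu$.\qed

\medskip
Corollary~\ref{cor:four} is the case $k=4$, because $\prec_4$ and
$\prec_{4\text{-cx}}$ agree on $\Pp_3(\R)$. This identification is
\cite[Proposition~3.2]{Soo26a}, and the reason is brief. The test
functions for $\prec_4$ are $4$-convex and lie in $\Cc_3$, so
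$\prec_{4\text{-cx}}$ implies $\prec_4$. Conversely, they include
$\pm x$, $\pm x^2$, $\pm x^3$ and the convolutions of $(x-t)_+^3$ with
smooth compactly supported probability densities. Shrinking the
supports to $\{0\}$ and using dominated convergence, we obtain the
inequalities required in Proposition~\ref{prop:tests}.

\end{document}
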